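\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hmo}{\mathsf{Hmo}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Emb}{\mathbf{Emb}}
\newcommand{\Sub}{\mathbf{Sub}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
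\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}

\begin{document}
\title{Additive invariants from semi-orthogonal decompositions alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Tabuada's universal additive invariant is universal among much more general objects than the additive invariants. Consider a functor to a pointed $\infty$-category which is defined only on the fully faithful dg functors, or only on the poset of thick subcategories of one sufficiently large dg category. If it sends semi-orthogonal decompositions to coproducts, it extends uniquely to additive motives. For smooth projective varieties, the projective bundle and blow-up formulas already force an extension to $K_0$-correspondences. In another direction, a functor on smooth proper dg categories factors through additive motives as soon as it is unchanged by gluing on one fixed phantom.
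\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tabuada \cite[Th\'eor\`eme 6.1]{Tab} characterized the functor
$$
\mathcal{U}_a:\mathsf{dgcat}\longrightarrow \Hmo_0 ,
$$
whose target has Grothendieck groups of bimodules as morphisms. It is universal among the functors which send semi-orthogonal decompositions to direct sums and satisfy three further hypotheses: the target is additive, the functor is defined on all dg functors, and it is Morita invariant. He also observed that the ring $\mathcal{PT}$ of Bondal--Larsen--Lunts \cite{BLL}, whose definition uses only equivalences and decompositions, surjects onto the Grothendieck ring of the smooth proper part of $\Hmo_0$.

The theorem has since been lifted to derivators \cite{Tab2}, to $\infty$-categories \cite{BGT}, to other bases \cite{HSS} and to higher categories \cite{Mat}. For its localizing analogue, see \cite{RSW} \cite{Ef}. In all these versions, an invariant comes with its action on arbitrary functors.

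The purpose of this article is to deduce that action from the decompositions. Let $\bM$ be the $\infty$-category whose objects are dg categories and whose mapping spaces are the $K$-theory spaces $K(\Fun(A,B))$. Its homotopy category is $\Hmo_0$. We consider the functors
$$
\Sub(\cU)\longrightarrow \Emb\longrightarrow \bM ,
$$
where the morphisms of $\Emb$ are the fully faithful dg functors, and $\Sub(\cU)$ is a poset of thick subcategories of a sufficiently large dg category $\cU$. Our main result, Theorem~\ref{main}, says that a functor on $\Sub(\cU)$ or on $\Emb$ which sends decompositions to coproducts extends uniquely to $\bM$. The target may be any $\infty$-category with a zero object. For $\Emb$ we allow an arbitrary target and give the exact condition for an extension to exist. For $\Sub(\cU)$, no isomorphism is assumed between the values on two equivalent subcategories. Thus all three hypotheses become conclusions. The theorem holds for any class of dg categories closed under gluing, for instance for the smooth proper ones.

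We then reduce the set of decompositions that must be checked. For an invariant of smooth projective varieties which is functorial only for fully faithful Fourier--Mukai functors, the projective bundle and blow-up formulas suffice (Theorem~\ref{var}). For a functor defined on all dg functors between smooth proper dg categories, it suffices to check the decompositions having one fixed nonzero factor (Theorem~\ref{one} and Corollary~\ref{phantom}). Additive invariants do not see phantoms, and we obtain a converse: a functor which does not see one given phantom factors through $\Hmo_0$.

Several ideas come from elsewhere. Section~\ref{additivisation} is a formal variant of arguments in \cite{Tab}, \cite{BGT} and \cite[Proposition 4.6]{BGMN}, included because we need it for an arbitrary class. Replacing functors by embeddings through mapping cylinders is standard, see \cite{KL} \cite{RSW}. Recovering morphisms from a poset with complements is in the spirit of von Neumann's coordinatization theorem \cite{vN}. The construction in Lemma~\ref{orlov} follows Orlov's proof that gluings of geometric categories are geometric \cite{Or2}. The use of dense subcategories in Section~\ref{single} is as in Efimov's work on Wall's obstruction, see \cite{Ef2}.

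\section{Conventions}

We fix a commutative ring $k$. Let $\bH$ be the $\infty$-category of small dg $k$-categories up to Morita equivalence, and $\Hmo$ its homotopy category. We identify a dg category with its category of perfect modules. We write $\Fun(A,B)$ for the internal Hom of $\bH$, so that $\Hom_{\Hmo_0}(A,B)=K_0(\Fun(A,B))$. An \emph{embedding} is a fully faithful functor. The notation $T=\la A,B\ra$ means that the thick subcategories $A,B$ generate $T$ and that $\Hom(B,A)=0$. A subcategory is \emph{admissible} if its inclusion has both adjoints.

The \emph{cylinder} $\Cyl(X)$ of a functor $X:A\to B$ is generated by copies of $A$ and $B$, with $\Hom(a,b)=\Hom_B(Xa,b)$ and $\Hom(b,a)=0$. The subcategory $B$ is admissible. The left adjoint $r:\Cyl(X)\to B$ of the inclusion restricts to $X$ on $A$. Its kernel $A^\sharp\simeq A$ consists of the cones of the maps $a\to Xa$, and
\begin{equation}\label{cyl}
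\Cyl(X)=\la A,B\ra=\la B,A^\sharp\ra .
\end{equation}
Conversely, a dg category with an admissible subcategory $B$ is the cylinder of a functor $B^\perp\to B$. The cylinder is functorial for commutative squares, and a pair of embeddings induces an embedding of cylinders. We have $\Cyl(0)=A\times B$. The category $\TT(A)=\Cyl(\mathrm{id}_A)$ contains two copies $A_0,A_1$ of $A$ and has three decompositions:
\begin{equation}\label{three}
\TT(A)=\la A_0,A_1\ra=\la A_1,A^\sharp\ra=\la A^\sharp,A_0\ra .
\end{equation}

A \emph{gluing class} is a class $\cA$ of dg categories which contains $0$ and is closed under equivalences and under cylinders of functors between its members. Examples are all dg categories, the smooth proper ones and, over a field, the admissible subcategories of smooth projective varieties \cite{Or2}. Enlarging the universe if necessary, we assume that $\cA$ is essentially small. We write $\bH(\cA)$, $\Hmo(\cA)$ and $\Hmo_0(\cA)$ for the full subcategories on $\cA$.

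Let $F$ be a functor defined at least on inclusions between members of $\cA$. It is \emph{splitting} if $F(0)$ is initial and
$$F(A)\longrightarrow F(T)\longleftarrow F(B)$$
is a coproduct diagram whenever $T=\la A,B\ra$ with $T,A,B\in\cA$. Dually, a presheaf $G$ is splitting if $G(0)=\ast$ and $G(T)\simeq G(A)\times G(B)$. We write $\Fun^{\sqcup}$ for the functors which preserve finite coproducts.

\section{Additivisation}\label{additivisation}

Let $\cA$ be a gluing class. Let $W$ be the set of canonical functors $A\times A\to\TT(A)$, $A\in\cA$, and let
$$\gamma:\bH(\cA)\longrightarrow \bM(\cA)=\bH(\cA)[W^{-1}]$$
be the localization of $\infty$-categories.

\begin{proposition}\label{loc}
\begin{itemize}
\item[1)] The homotopy category of $\bM(\cA)$ is $\Hmo_0(\cA)$.
\item[2)] The $\infty$-category $\bM(\cA)$ is additive. For every $\infty$-category $\cC$, the functor $\gamma$ identifies $\Fun^\sqcup(\bM(\cA),\cC)$ with the splitting functors $\bH(\cA)\to\cC$.
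\item[3)] We have $\Map_{\bM(\cA)}(A,B)\simeq K(\Fun(A,B))$.
\end{itemize}
\end{proposition}

Let $F$ be any functor on $\Hmo(\cA)$. For $V,V':A\to B$, write $V\approx V'$ if $F(V\oplus V'')=F(V'\oplus V'')$ for all $V'':A\to B$. The classes for $\approx$ form a commutative monoid.

\begin{lemma}\label{triangle}
Let $Y:A\to S$ and $X:S\to B$ be functors in $\bH(\cA)$, and suppose that $F$ inverts $S\times B\to\Cyl(X)$. Then $V'\approx V\oplus XY[1]$ for every triangle $XY\to V\to V'$ of $\Fun(A,B)$.
\end{lemma}

\begin{proof}
Let $r':\Cyl(X)\to B$ be the functor which is $X$ on $S$, the identity on $B$, and zero on the morphisms from $S$ to $B$. It agrees with $r$ on $S\times B$, so $F(r)=F(r')$. Consider the functor $A\to \Cyl(X)$ given by $a\mapsto\cone(Ya\to Va)\oplus V''a$. Its composites with $r$ and $r'$ are $V'\oplus V''$ and $V\oplus XY[1]\oplus V''$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{loc}]
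1) If $T=\la A,B\ra$, then $A\times B\to T$ is invertible in $\Hmo_0$, because $\mathrm{id}_T$ is an extension of the two projections. Conversely, suppose that $F$ inverts $W$. Lemma~\ref{triangle} with $X=\mathrm{id}_B$ gives $V'\approx V\oplus Z[1]$ for every triangle $Z\to V\to V'$. In particular $Z\oplus Z[1]\approx0$. The monoid of classes is therefore a group, and a quotient of $K_0(\Fun(A,B))$. So $F$ factors through $\Hmo_0(\cA)$. The factorization is unique since $\Hmo\to\Hmo_0$ is full.

2) The functors inverted in $\Hmo_0$ are closed under products. Hence both adjunctions between $\times$ and the diagonal descend to $\bM(\cA)$, and so does the zero object. Thus $\bM(\cA)$ has finite biproducts, preserved by $\gamma$, and it is additive by 1). A splitting functor preserves finite coproducts and inverts $W$. The converse follows from the first sentence of the proof of 1).

3) Let $A^\bullet$ be the cosimplicial dg category such that $\Fun(A^\bullet,B)$ is Waldhausen's construction $S_\bullet\Fun(A,B)$. Each $A^n$ is an iterated cylinder of $n$ copies of $A$, so it lies in $\cA$. The functor $|\Map(A^\bullet,-)|$ on $\bH(\cA)$ inverts $W$ by the additivity theorem \cite{Wal}. It therefore coincides with the restriction of its left Kan extension along $\gamma$, which is $|\Map_{\bM(\cA)}(A^\bullet,-)|$. By 1) and 2), $\Map_{\bM(\cA)}(A^\bullet,B)$ is a grouplike Segal monoid. Hence
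$$\Map_{\bM(\cA)}(A,B)\simeq\Omega|\Map(A^\bullet,B)|=K(\Fun(A,B)).\qedhere$$
\end{proof}

\section{Embeddings and thick subcategories}

Let $\Emb(\cA)\subset\bH(\cA)$ be the subcategory whose morphisms are the embeddings. For a dg category $\cU$, let $\Sub(\cU)$ be the poset of those thick subcategories of $\cU$ which belong to $\cA$.

We call $\cU$ \emph{ample} for $\cA$ if it has the following property. Let $\cT\subset\cU$ be a thick subcategory generated by finitely many members of $\Sub(\cU)$, and let $X:A\to\cT$ be a functor with $A\in\cA$. Then the inclusion of $\cT$ extends to an embedding $\Cyl(X)\to\cU$. Taking $\cT=0$, we see that every member of $\cA$ occurs in $\Sub(\cU)$.

\begin{theorem}\label{main}
Let $\cA$ be a gluing class and $\cC$ an $\infty$-category.
\begin{itemize}
\item[a)] Restriction identifies $\Fun^\sqcup(\bM(\cA),\cC)$ with the $\infty$-category of splitting functors $F:\Emb(\cA)\to\cC$ such that each $F(A)$ admits some morphism to $F(0)$.
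\item[b)] If $\cU$ is ample for $\cA$ and $\cC$ has a zero object, restriction identifies $\Fun^\sqcup(\bM(\cA),\cC)$ with the $\infty$-category of all splitting functors $\Sub(\cU)\to\cC$.
\end{itemize}
\end{theorem}

When $\cC$ is an ordinary category, $\bM(\cA)$ may be replaced by $\Hmo_0(\cA)$. The condition in a) is automatic when $\cC$ has a zero object.

\begin{remark}\label{exist}
Ample categories exist. Choose a regular cardinal $\kappa$ such that each member of $\cA$ is generated by fewer than $\kappa$ objects. Put $\cU_0=0$, take unions at limit ordinals, and let
$$\cU_{\alpha+1}=\Cyl\Big(\bigoplus_{X:A\to\cU_\alpha}A\longrightarrow\cU_\alpha\Big),$$
the sum being over representatives of all functors from members of $\cA$. Every $\cT\subset\cU_\kappa$ as above lies in some $\cU_\alpha$ with $\alpha<\kappa$, so $\cU_\kappa$ is ample. For the smooth proper dg categories we may take $\kappa=\omega$, and $\cU_\omega$ is then a directed union of smooth proper subcategories.
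\end{remark}

We prove both parts together. Let $\cP$ be $\Emb(\cA)$ in case a) and $\Sub(\cU)$ in case b). A \emph{presentation} is an object $T$ of $\cP$ with a functor $\pi:T\to D$ such that $\pi$ has a fully faithful right adjoint, and $D$ and $\ker\pi$ lie in $\cA$. The image $B$ of the right adjoint is the \emph{section} of the presentation. We have $T=\la B,\ker\pi\ra$. The presentations form a full subcategory
$$\cQ\subset\cP\times_{\bH(\cA)}\Fun([1],\bH(\cA)),$$
and we let $q:\cQ\to\bH(\cA)$ be the functor which takes a presentation to $D$.

For a splitting presheaf $G$ of pointed spaces on $\cP$, define a presheaf on $\cQ$ by
$$\overline G(T,\pi)=\fib\big(G(T)\to G(\ker\pi)\big).$$
Restriction to the section gives an equivalence $\overline G(T,\pi)\simeq G(B)$. Consequently,
\begin{equation}\label{section}
\text{$\overline G$ inverts every morphism which maps the section onto the section.}
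\end{equation}

Let $J$ be a finite poset and $D:J\to\bH(\cA)$ a diagram. A \emph{lift} of $D$ is a diagram $T:J\to\cP$ with a transformation $\pi:T\to D$ whose components are presentations.

There is a \emph{standard lift}. Represent $D$ by a strict diagram of dg categories \cite[1.3.4.25]{HA}, and write $x|_j$ for the image in $D_j$ of $x\in D_i$. For $J'\subset J$, let $R_{J'}(D)$ have the objects $(i,x)$, with $i\in J'$ and $x\in D_i$, and the morphisms
$$
\Hom\big((i,x),(j,y)\big)=
\begin{cases}\Hom_{D_j}(x|_j,y)&\text{if } i\le j,\\ 0&\text{otherwise.}\end{cases}
$$
This construction preserves objectwise Morita equivalences, so it is functorial in $D\in\Fun(J,\bH)$. If $j$ is maximal in $J'$, then $R_{J'}(D)$ is the cylinder of the functor $R_{J'\setminus j}(D)\to D_j$ which sends $(i,x)$ to $x|_j$ for $i\le j$ and to $0$ otherwise. By induction, $R_{J'}(D)\in\cA$. Put $R_j=R_{\le j}(D)$. The retractions
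$$\rho_j:R_j\longrightarrow D_j,\qquad (i,x)\mapsto x|_j,$$
are natural in $j$ and in $D$, and $\ker\rho_j\simeq R_{<j}(D)$. So $(R,\rho)$ is a lift in case a). In case b), it becomes a lift once we embed $R_J(D)$ in $\cU$.

\begin{lemma}\label{zigzag}
Let $(T,\pi)$ and $(T',\pi')$ be lifts of $D:J\to\bH(\cA)$. In case b), assume that $\Hom(T_i,T'_j)=\Hom(T'_j,T_i)=0$ for all $i,j$. Then there are morphisms of lifts
$$T\longrightarrow M\longleftarrow R\longrightarrow M'\longleftarrow T'$$
whose components are inverted by every $\overline G$.
\end{lemma}

\begin{proof}
Let $B_i\subset T_i$ be the sections. Let $R'\subset R_J(T)$ be the thick subcategory generated by the objects $(i,x)$ with $x\in B_i$. For $t\in T_j$ and $y\in B_j$ we have $\Hom(t,y)\simeq\Hom(\pi_jt,\pi_jy)$. Hence $\pi$ induces an equivalence $R'\to R_J(D)$, compatible with the subcategories indexed by $j\in J$. Composing its inverse with the retractions $R_{\le j}(T)\to T_j$, we get a transformation $s:R\to T$ with $\pi s\simeq\rho$. The functor $s_j$ maps the section of $R_j$ equivalently onto $B_j$.

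Put $M_j=\Cyl(s_j)\in\cA$. The transition functors of $M$ are embeddings. Let $\mu_j=\pi_jr:M_j\to D_j$. This functor has a fully faithful right adjoint with image $B_j$. The inclusion $\ker\pi_j\subset\ker\mu_j$ has the left adjoint $r$, whose kernel is $R_j^\sharp$. It also has a right adjoint, because the inclusions $\ker\pi_j\subset T_j\subset M_j$ do. Thus $\ker\mu_j$ is the cylinder of a functor $R_j\to\ker\pi_j$, and it lies in $\cA$. We obtain morphisms of lifts $T\to M\leftarrow R$. We define $s'$ and $M'$ in the same way.

In case b), we must place these diagrams in $\cU$. Let $\cT$ and $\cT'$ be generated by the $T_j$ and by the $T'_j$. By hypothesis, they generate a copy of $\cT\times\cT'$ in $\cU$. The $s_j$ are the restrictions of one functor $s:R_J(D)\to\cT$, as we see by adjoining to $J$ a greatest element at which $T$ takes the value $\cT$. The same holds for $s'$. By ampleness, the cylinder of
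$$(s,s'):R_J(D)\longrightarrow\cT\times\cT'$$
embeds in $\cU$, extending the inclusion of $\cT\times\cT'$. In this cylinder, $R_j$ and $T_j$ generate $M_j$, while $R_j$ and $T'_j$ generate $M'_j$. So the whole zigzag lies in $\Sub(\cU)$.

The morphism $T_j\to M_j$ is inverted by $\overline G$ by \eqref{section}. Let $E$ be the section of $R_j$, and let $N\subset M_j$ be generated by $E$ and $B_j$. Then $N\simeq\TT(D_j)$. The restriction of $\mu_j$ makes $N$ a presentation with section $B_j$ and kernel $D_j^\sharp$, and it makes $E$ a presentation with kernel $0$. We have a commutative square in $\cQ$:
$$
\begin{array}{ccc}
E&\longrightarrow&R_j\\
\downarrow&&\downarrow\\
N&\longrightarrow&M_j .
\end{array}
$$
The horizontal arrows are inverted by \eqref{section}. The left arrow is inverted because $N=\la D_j^\sharp,E\ra$ by \eqref{three}. Hence so is the right arrow. The same argument applies to $M'$.
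\end{proof}

\begin{lemma}\label{q}
The functor $q$ is the localization of $\cQ$ at the class $W_q$ of morphisms that it inverts. Every $\overline G$ inverts $W_q$.
\end{lemma}

\begin{proof}
By \cite[Theorem 3.8]{MG}, $\cQ[W_q^{-1}]$ is the $\infty$-category associated with the simplicial space $n\mapsto|\Fun([n],\cQ)^{W_q}|$. Here the superscript selects the transformations with components in $W_q$. It suffices to show that the maps
$$|\Fun([n],\cQ)^{W_q}|\longrightarrow\Fun([n],\bH(\cA))^{\simeq}$$
are equivalences. The fibre over $D$ is the realization of the $\infty$-category $\Lambda(D)$ of lifts of $D$. It is nonempty, since it contains a standard lift.

A map from a sphere to $|\Lambda(D)|$ is represented, after subdivision, by a functor $I\to\Lambda(D)$ with $I$ a finite poset. Such a functor is a lift $T$ of the composite diagram $I\times[n]\to[n]\to\bH(\cA)$. Choose a standard lift of $D$. In case b), embed it orthogonally to all the $T_j$, by applying ampleness to a zero functor. It defines a constant functor $T':I\to\Lambda(D)$. Lemma~\ref{zigzag} joins $T$ to $T'$ by natural transformations. Hence $|\Lambda(D)|$ is contractible.

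A morphism in $W_q$ is a functor $I\to\Lambda(D)$ with $I=[1]$ and $n=0$. The same zigzag shows that its image under $\overline G$ is isomorphic to an identity.
\end{proof}

\begin{lemma}\label{pointed}
Restriction is an equivalence between the splitting presheaves of pointed spaces on $\bH(\cA)$ and those on $\cP$.
\end{lemma}

\begin{proof}
Let $G$ be given on $\cP$. By Lemma~\ref{q}, $\overline G\simeq q^*\widetilde G$ for a presheaf $\widetilde G$ on $\bH(\cA)$, functorial in $G$. Evaluating on the presentations $(T,\mathrm{id})$ shows that $\widetilde G$ restricts to $G$. It is splitting, since every decomposition in $\cA$ occurs in $\cP$.

Conversely, let $G$ be the restriction of a splitting presheaf $H$. The natural sequence $\ker\pi\to T\to D$ gives a map $q^*H\to\overline G$. It is an equivalence, as we see by restricting to sections. Since $q^*$ is fully faithful, $H\simeq\widetilde G$ naturally in $H$.
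\end{proof}

\begin{lemma}\label{point}
Let $G$ be a splitting presheaf of nonempty spaces on $\Emb(\cA)$. Then the space $\Map(\ast,G)$ of its global sections is contractible.
\end{lemma}

\begin{proof}
A point of $G(\TT(A))$ has three restrictions $x_0,x_1,x_\sharp\in G(A)$. By \eqref{three}, any two of them give an equivalence $G(\TT(A))\simeq G(A)^2$. Define a product on $G(A)$ by $x_0\cdot x_\sharp=x_1$. Both of its shear maps are equivalences.

This product is homotopy associative. Indeed, let $L$ be the $k$-linear category of the poset $a_0\to a_1\to a_2$, and put $c_{ij}=\cone(a_i\to a_j)$. Then $L=\la c_{12},c_{01},a_0\ra$, so $G(A\otimes L)\simeq G(A)^3$. The triangles
$$(a_0,a_1,c_{01}),\quad(a_1,a_2,c_{12}),\quad(a_0,a_2,c_{02}),\quad(c_{01},c_{02},c_{12})$$
define four embeddings $\TT(A)\to A\otimes L$. They express the restriction to $A\otimes a_2$ both as $(x_0x_{01})x_{12}$ and as $x_0(x_{01}x_{12})$.

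A nonempty semigroup with bijective translations is a group. Applying this to the sets of homotopy classes $[Z,G(A)]$, we find that $G(A)$ is a group object in the homotopy category of spaces. Let $e$ be its unit, and put
$$IG(A)=G(\TT(A))\times_{G(A)^3}G(A),$$
where $G(A)$ maps diagonally. This is the homotopy pullback of the two maps $x\mapsto(x,x^2)$ and $x\mapsto(x,x)$ to $G(A)^2$. The self-equivalence $(x,y)\mapsto(x,x^{-1}y)$ turns them into $x\mapsto(x,x)$ and $x\mapsto(x,e)$. So $IG(A)$ is contractible.

The construction $I$ is an endofunctor of presheaves, with a transformation $I\to\mathrm{id}$ and with $I(\ast)=\ast$. Therefore $\Map(\ast,G)$ is a retract of the contractible space $\Map(\ast,IG)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathrm{Spc}$ be the $\infty$-category of spaces. Lemma~\ref{pointed} and Proposition~\ref{loc} prove b) for $\cC=\mathrm{Spc}_*^{op}$. A splitting presheaf on $\bH(\cA)$ is uniquely pointed, because $0$ is a zero object. By Lemma~\ref{point}, so is a splitting presheaf of nonempty spaces on $\Emb(\cA)$. This proves a) for $\cC=\mathrm{Spc}^{op}$.

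In general, embed $\cC$ by Yoneda in $\Fun(\cC,\mathrm{Spc})^{op}$ in case a), and in $\Fun(\cC,\mathrm{Spc}_*)^{op}$ in case b). This embedding preserves and reflects coproducts. A splitting functor $F$ becomes the diagram of splitting presheaves $\Map(F(-),c)$, $c\in\cC$. In case a), their values are nonempty exactly when the condition of the theorem holds. Apply the equivalences already obtained to such diagrams. The extension of $F$ still takes values in $\cC$, since $\cP\to\bM(\cA)$ is essentially surjective.
\end{proof}

\section{Invariants}

\subsection*{Algebraic $K$-theory}
The universal property in Theorem~\ref{main}~b) involves only the poset $\Sub(\cU)$ and its triples $T=\la A,B\ra$. With Proposition~\ref{loc}, it gives the following.

\begin{corollary}
If $\cU$ is ample, this poset and these triples determine the $\infty$-category $\bM(\cA)$. In particular, they determine the spaces $K(\Fun(A,B))$ for all $A,B\in\Sub(\cU)$, together with their composition.
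\end{corollary}

\subsection*{The Grothendieck ring}
Let $\cA$ be the class of smooth proper dg categories, and $\mathcal{PT}$ its Grothendieck ring for semi-orthogonal decompositions. A splitting functor $F$ from $\Emb(\cA)$ to an essentially small additive category $\mathsf C$ induces a homomorphism $\mathcal{PT}\to K_0(\mathsf C)$. By Theorem~\ref{main}~a), $\mathcal U_a$ is the universal such functor. We deduce:

\begin{corollary}
The kernel of Tabuada's surjection $\mathcal{PT}\to K_0(\Hmo_0(\cA))$ is the intersection of the kernels of all these homomorphisms.
\end{corollary}

\subsection*{Nonabelian invariants}
\begin{corollary}\label{groups}
Let $F$ be a functor to the category of groups, defined on $\Emb(\cA)$ or on $\Sub(\cU)$ with $\cU$ ample. If $F(0)$ is trivial and $F$ sends decompositions to free products, then $F$ is trivial.
\end{corollary}

\begin{proof}
Extend $F$ to $\Hmo_0(\cA)$. The diagonal of $A$ gives a split injection $F(A)\to F(A)*F(A)$ whose image is fixed by the exchange of the factors. No nonempty reduced word is fixed by this exchange.
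\end{proof}

\subsection*{The remaining hypotheses}
None of the hypotheses of Theorem~\ref{main} can be omitted. In the examples, $k$ is a field and $\cA$ is the class of smooth proper dg categories.

\begin{remark}
The functor to the poset $\{0<1\}$ which records whether $A\neq0$ is splitting and does not extend to $\Hmo$. Emptiness of mapping spaces is the only obstruction in a). Indeed, let $G$ be any splitting presheaf of spaces on $\Emb(\cA)$. The $A$ with $G(A)\ne\emptyset$ form a gluing class, and the theorem applies to the restriction of $G$ to that class.
\end{remark}

\begin{remark}
In b), the zero object cannot be replaced by the condition of a). Take $\cU=\cU_\omega$ from Remark~\ref{exist}, and let $u\in\cU$ be exceptional. Regard $T\mapsto\Hom(K_0(T),\mathbb Z)$ as a presheaf of sets. Translation by $\chi(u,-)$ is an automorphism over $\Sub(\cU)$. It does not preserve $0$, so it does not extend to $\Hmo_0(\cA)$.
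\end{remark}

\begin{remark}
Ampleness cannot be omitted. Let $\cU$ be the derived category of a quiver of type $A_n$. Up to shift, its indecomposables are objects $x_{ab}$, $0\le a<b\le n$, of class $e_b-e_a\in\mathbb Z^{n+1}$. In the free group on $t_0,\dots,t_n$, let $F(T)$ be generated by the $t_a^{-1}t_b$ with $x_{ab}\in T$. This group depends only on the connected components of the graph with these edges $ab$, hence only on the lattice $K_0(T)$. It is free of the same rank as that lattice. If $T=\la A,B\ra$, then $F(A)*F(B)\to F(T)$ is thus a surjection of free groups of equal finite rank, hence an isomorphism. So Corollary~\ref{groups} fails for this $\cU$.
\end{remark}

\section{Smooth projective varieties}

In this section $k$ is a field. A \emph{variety} is a nonempty, smooth, projective, equidimensional $k$-scheme $X$, and $D(X)$ is its dg category of perfect complexes. Let $\mathsf V$ be the category of varieties whose morphisms are the isomorphism classes of embeddings $D(X)\to D(Y)$, that is, of kernels of fully faithful Fourier--Mukai functors. Let $\mathsf{Cor}$ be the additive category of smooth projective $k$-schemes with morphisms $K_0(X\times Y)$.

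We recall Orlov's decompositions \cite{Or1}. For a vector bundle $V$ of rank $r$ on $X$, with the convention that $\cO(1)$ has direct image $V$, we have
\begin{equation}\label{pb}
D(\PP(V))=\la D(X),D(X)(1),\dots,D(X)(r-1)\ra .
\end{equation}
Let $\widetilde X$ be the blow-up of $X$ along a variety $Y$ of codimension $c\ge2$. Let $D(Y)_i$ be the copy of $D(Y)$ obtained by pulling back to the exceptional divisor, twisting by $\cO(i)$ and pushing forward. The blow-up formula has the two forms
\begin{equation}\label{bl}
\begin{aligned}
D(\widetilde X)&=\la D(Y)_{1-c},\dots,D(Y)_{-1},D(X)\ra\\
&=\la D(X),D(Y)_0,\dots,D(Y)_{c-2}\ra .
\end{aligned}
\end{equation}

\begin{theorem}\label{var}
Let $\mathsf C$ be an ordinary category with a zero object. Restriction identifies $\Fun^\sqcup(\mathsf{Cor},\mathsf C)$ with the category of functors $\mathsf V\to\mathsf C$ which send the decompositions \eqref{pb} and \eqref{bl} to coproducts.
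\end{theorem}

In particular, such a functor respects every decomposition into derived categories of varieties, and it acquires direct and inverse images for all morphisms.

By Yoneda, it suffices to consider a presheaf $G$ of pointed sets on $\mathsf V$ which sends \eqref{pb} and \eqref{bl} to products. Call a decomposition $D(X)=\la D(Y_1),\dots,D(Y_n)\ra$ \emph{good} if $G(X)\to\prod G(Y_i)$ is bijective. Goodness is preserved by autoequivalences, by exchanging two adjacent mutually orthogonal factors, and by replacing a factor with a good decomposition of it.

\begin{lemma}\label{orlov}
For every functor $\varphi:D(Y)\to D(X)$, there is a variety $Z$ and an embedding $\Cyl(\varphi)\to D(Z)$ under which $D(Y),D(X)$ are consecutive factors of a good decomposition.
\end{lemma}

\begin{proof}
Embed $X$ and $Y$ in projective spaces, with codimension at least $2$. Let $X'$ and $Y'$ be the blow-ups, and put $S=Y'\times X'$. Use the first form of \eqref{bl} for $X'$ and the second for $Y'$. Then $D(X')$ begins with a copy $\Psi D(X)$ of $D(X)$ and ends with $\cO$, while $D(Y')$ begins with $\cO$ and ends with a copy $\Phi D(Y)$ of $D(Y)$. The product decomposition of $D(S)$, in lexicographic order, is obtained by iterating \eqref{bl} and twists of \eqref{pb}. So it is good. Its first factor is $\cO\boxtimes\Psi D(X)$ and its last factor is $\Phi D(Y)\boxtimes\cO$.

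The functor $(y,x)\mapsto(\Phi y)^\vee\boxtimes\Psi x$ embeds $D(Y)^{op}\otimes D(X)$ admissibly in $D(S)$. Hence the bimodule $\Hom(\varphi y,x)$ extends to a functor $D(S)\to D(\operatorname{Spec}k)$. By representability, there is $E\in D(S)$ with an isomorphism of bimodules
\begin{equation}\label{kernel}
\Hom(\varphi y,x)\simeq\Hom_S\big(\Phi y\boxtimes\cO,\ (\cO\boxtimes\Psi x)\otimes E\big).
\end{equation}
After shifting $\Psi$, we may represent $E$ by a complex of vector bundles $E^0\to\dots\to E^N$ with $N\ge1$.

Let $K_i$ be the part in degrees $-i,\dots,0$ of the Koszul complex on $\PP^N$. Its term of degree $-j$ is a sum of copies of $\cO(-j)$. We have $\cO=K_0\subset\dots\subset K_N$ and $K_i\simeq\Omega^i[i]$. Consider the subcomplex
$$\bigoplus_iE^i[-i]\boxtimes K_i\ \subset\ E\boxtimes K_N .$$
It is an iterated extension of the bundles $E^i\boxtimes\Omega^i$, so it is quasi-isomorphic to a vector bundle $V$ on $S\times\PP^N$. Its quotient by $E\boxtimes\cO$ involves only the twists $\cO(-j)$ with $1\le j\le N$. Hence the derived direct image of $V$ on $S$ is $E$. Adding copies of $\cO(-1)$, we may assume that $V$ has rank at least $2$.

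Let $Z=\PP(V)$. Refine the first factor of \eqref{pb} as $\la D(S)(-N),\dots,D(S)\ra$ and the second as $\la D(S),\dots,D(S)(N)\ra$, the twists coming from $\PP^N$. Then refine the two adjacent copies of $D(S)$ by the product decomposition. The result is good, and it has consecutive factors $D(Y),D(X)$. By the projection formula, the bimodule between them is \eqref{kernel}.
\end{proof}

Let $\cA$ be the class of smooth proper dg categories which admit a decomposition $\la D(Y_1),\dots,D(Y_n)\ra$ with $n\ge0$. It is a gluing class, and $\Hmo_0(\cA)\simeq\mathsf{Cor}$.

\begin{lemma}\label{block}
Given $T=\la D(Y_1),\dots,D(Y_n)\ra$ in $\cA$, there is an embedding $T\to D(Z)$ under which the $D(Y_i)$ are consecutive factors of a good decomposition.
\end{lemma}

\begin{proof}
We may assume $n\ge2$. Write $T=\Cyl(\varphi:D(Y_1)\to T')$, where $T'=\la D(Y_2),\dots,D(Y_n)\ra$. By induction, there is a good decomposition $D(X)=\la C,T',C'\ra$, in which $C$, $T'$ and $C'$ stand for sequences of factors. Apply Lemma~\ref{orlov} to $D(Y_1)\to T'\subset D(X)$ and refine. We get a good decomposition
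$$D(Z)=\la\dots,D(Y_1),C,T',C',\dots\ra .$$
Since $\Hom(D(Y_1),C)=\Hom(\varphi D(Y_1),C)=0$, we can move $D(Y_1)$ past $C$.
\end{proof}

For $T\in\cA$, an embedding $f:T\to D(X)$ and an element $g\in G(X)$ define the family $\big(G(fe)g\big)_e$, indexed by all embeddings $e:D(Y)\to T$ with $Y$ a variety. Let $\widetilde G(T)$ be the pointed set of families obtained in this way, for all $X$, $f$ and $g$. Then $\widetilde G$ is a presheaf on $\Emb(\cA)$. It is functorial in $G$, and its restriction to $\mathsf V$ is $G$.

\begin{lemma}\label{extend}
For every decomposition $T=\la D(Y_1),\dots,D(Y_n)\ra$ of a member of $\cA$, the map $\widetilde G(T)\to\prod G(Y_i)$ is bijective.
\end{lemma}

\begin{proof}
Fix a good decomposition $D(Z)=\la C,T,C'\ra$ given by Lemma~\ref{block}. Its existence proves surjectivity.

Consider the family defined by $T\subset D(X)$ and $g\in G(X)$. Let $g'\in G(Z)$ have the same components as $g$ on the $Y_i$, and the base point on the other factors. We show that $g$ and $g'$ define the same family. This proves injectivity, since $g'$ depends only on the image in $\prod G(Y_i)$.

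The category $T_1=\la C,T\ra$ is the cylinder of a functor $C\to T$. It embeds in $N_1=\Cyl(C\to T\subset D(X))$. Likewise, $D(Z)$ is the cylinder of a functor $A\to T_1$, with $A^\sharp=C'$ by \eqref{cyl}. It embeds in $N=\Cyl(A\to T_1\subset N_1)$. Thus
$$N=\la C,D(X),C'\ra$$
lies in $\cA$ and receives embeddings of $D(X)$ and $D(Z)$ which agree on $T$.

Apply Lemma~\ref{block} to this decomposition of $N$. We get $N\subset D(Z')$ and an element $g''\in G(Z')$ whose component on $X$ is $g$ and whose other components are base points. The restriction of $g''$ to $Z$ has the same components as $g'$, so it equals $g'$ by goodness. Hence $g$, $g''$ and $g'$ define the same family on $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{var}]
By Lemma~\ref{extend}, $\widetilde G$ is a splitting extension of $G$ to $\Emb(\cA)$. Conversely, suppose that $G$ is the restriction of a splitting presheaf $H$. For an embedding as in Lemma~\ref{block}, the map $H(D(Z))\to H(T)$ is onto. So restriction defines a natural map $H(T)\to\widetilde G(T)$. It is bijective, because both sides are $\prod G(Y_i)$. Thus $G\mapsto\widetilde G$ is inverse to restriction, and we conclude by Theorem~\ref{main}~a).
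\end{proof}

\section{Smooth proper dg categories and phantoms}\label{single}

We now allow all dg functors, and ask how few decompositions are needed. Let $\cA$ be a gluing class and $\cS\subset\cA$ a subclass. A functor between members of $\cA$ is \emph{elementary} if it factors through a member of $\cS$. In the next statement, $X:S\to B$ runs over all functors with $S\in\cS$ and $B\in\cA$, and the functors on $\Hmo(\cA)$ have arbitrary targets.

\begin{theorem}\label{one}
The following conditions are equivalent:
\begin{itemize}
\item[1)] For each $A\in\cA$, the identity of $A$ lies in the thick subcategory of $\Fun(A,A)$ generated by the elementary functors.
\item[2)] Every functor on $\Hmo(\cA)$ which inverts the morphisms $S\times B\to\Cyl(X)$ factors through $\Hmo_0(\cA)$.
\item[3)] Every functor on $\Hmo(\cA)$ which inverts the morphisms $B\to\Cyl(X)$ factors through $\Hmo_0(\cA)$.
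\end{itemize}
When they hold, the localization at the morphisms in 2) is $\Hmo_0(\cA)$. The localization at those in 3) is the quotient of $\Hmo_0(\cA)$ by the ideal generated by the identities of the members of $\cS$.
\end{theorem}

\begin{proof}
Assume 1), and let $F$ invert the morphisms in 2). Let $\mathcal D\subset\Fun(A,B)$ consist of the finite iterated extensions of elementary functors. By 1), its thick closure is $\Fun(A,B)$. Hence $Z\oplus Z[1]\in\mathcal D$ for every $Z$, by \cite[Lemma 2.2]{Th}. Lemma~\ref{triangle} gives
\begin{equation}\label{rel}
V'\approx V\oplus Z[1]\quad\text{for every triangle }Z\to V\to V'
\end{equation}
when $Z$ is elementary. Suppose that \eqref{rel} holds for $Z_1$ and $Z_2$, and that $Z$ is an extension of them. The octahedral axiom gives $V'\approx V\oplus Z_1[1]\oplus Z_2[1]$, and the case $V=0$ gives $Z[1]\approx Z_1[1]\oplus Z_2[1]$. So \eqref{rel} holds for all $Z\in\mathcal D$.

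Now let $Z$ be arbitrary. Applied to the identity of $Z\oplus Z[1]$, relation \eqref{rel} shows that the class of $Z$ has an inverse. So the classes form a group. Given a triangle $Z\to V\to V'$, apply \eqref{rel} to $Z\oplus Z[1]\to V\to V'\oplus Z[2]$ and cancel $Z[2]$. We obtain \eqref{rel} for $Z$. Thus $F(V)$ depends only on the class of $V$ in $K_0$, which is 2).

A functor as in 3) inverts $B\to S\times B=\Cyl(0)$, hence also $S\times B\to\Cyl(X)$. So 2) implies 3).

Assume 3). The thick subcategories generated by the elementary functors are stable under composition on both sides. Hence there is a quotient of $\Hmo(\cA)$ whose morphisms are the isomorphism classes of objects in the corresponding Verdier quotients of the $\Fun(A,B)$. In it, $r$ is inverse to $B\to\Cyl(X)$, because the cone of the unit factors through $S^\sharp$. By 3), $\mathrm{id}_A\oplus\mathrm{id}_A[1]$ vanishes in the Verdier quotient. This gives 1).

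The first localization is now clear, since $\Hmo_0$ inverts the morphisms in 2). For the second, let $F$ be a functor on $\Hmo_0(\cA)$ which inverts the maps $B\to B\oplus S$. For $h:S\to B$, it identifies the two retractions $(1,0)$ and $(1,h)$. Therefore it identifies $f$ and $f+hg$ for all $f:A\to B$ and $g:A\to S$. Conversely, $B\to B\oplus S$ is invertible in the quotient by the ideal.
\end{proof}

By a \emph{phantom} we mean a nonzero smooth proper dg category which is zero in $\Hmo_0$. Phantoms exist over $\mathbb C$, see \cite{GO} \cite{Kr}.

\begin{corollary}\label{phantom}
Let $k$ be a field and $\cA$ the class of smooth proper dg categories. The conditions of Theorem~\ref{one} hold for $\cS=\{S\}$, where $S$ is any nonzero member of $\cA$. In particular:
\begin{itemize}
\item[1)] A functor from $\Hmo(\cA)$ to an additive category, which preserves finite coproducts and respects the decompositions $\la k,B\ra$, respects all decompositions.
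\item[2)] Let $P$ be a phantom. A functor from $\bH(\cA)$ to any $\infty$-category factors through $\bM(\cA)$ if and only if it inverts all inclusions $B\subset\la P,B\ra$. The localization of $\bH(\cA)$ at these inclusions has mapping spaces $K(A^{op}\otimes B)$.
\end{itemize}
\end{corollary}

\begin{proof}
As $A$ is smooth, $\mathrm{id}_A$ lies in the thick subcategory generated by the functors $\Hom(a,-)\otimes b$. For $0\neq s\in S$, such a functor is a summand of $\Hom(a,-)\otimes\Hom(s,s)\otimes b$. The latter factors through $S$, since $A$ and $S$ are proper. So condition 1) of the theorem holds.

Every decomposition in $\cA$ is a cylinder, and the first statement is the case $S=k$. For the second, the theorem shows that the given inclusions and the class $W$ have the same saturation in $\Hmo(\cA)$. Hence they define the same localization of $\bH(\cA)$, and Proposition~\ref{loc} applies.
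\end{proof}

\begin{remark}
Corollary~\ref{phantom} cannot be combined with Theorem~\ref{main}. Put $F(A)=\mathbb Z$ if the odd Hochschild homology of $A$ has dimension $2$, and $F(A)=0$ otherwise. Send an embedding to the identity when both values are $\mathbb Z$, and to zero otherwise. This is a functor on $\Emb(\cA)$, because the dimension does not decrease along embeddings. It vanishes on $k$ and on phantoms, and it is unchanged by gluing them on. But for an elliptic curve $E$, it sends the split monomorphism $D(E)\to D(E)\times D(E)$ to $\mathbb Z\to0$. So it does not extend to $\Hmo(\cA)$.
\end{remark}

\end{document}
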